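# Fifth-order correlations dominate at every doping: exact results for the t–J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and cold-atom experiments indicate that the connected correlator of a hole and its four neighboring spins can exceed all lower-order contributions. Here we prove this effect for microscopic two-dimensional models, uniformly in the system size. For the SU(2)-invariant t–J model we obtain the exact leading form of the correlator at temperatures $T\sim t^2/J\gg t$ and arbitrary doping $\delta$. The connected part dominates at every $\delta<1$, by a factor above $1+1/(1-\delta)$. At low electron density the factor is unbounded for any fixed $t/J$, and in $d$ dimensions dominance extends to order $2d+1$. We also prove dominance in the one-hole ground state of the t–J$_z$ model for $3/2\le t/J\le2$, where the bare correlator is at most $-0.1$. A negative bare correlator is impossible for static holes and for spin-symmetric Gaussian states.

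*Introduction.–* Quantum gas microscopes record the full spin configuration around a dopant, so correlations of high order can now be used to test theories of doped antiferromagnets (AFMs). Bohrdt et al. [1] simulated one hole in the t–J model on a $6\times12$ cylinder. They found a connected fifth-order correlator about seven times larger than its disconnected part. They explained it by strings of displaced spins and asked how it evolves with doping.

Later simulations showed that the bare correlator changes sign when the hole is pinned [2], and extended the analysis with determinant Monte Carlo [3]. Chalopin et al. [4] observed dominance at 10–20% doping in a Hubbard simulator and compared it with finite-size numerics. Individual four-spin patterns have since been resolved [5]. To our knowledge, dominance has not been proved for any of these models, and no formula for its doping dependence is available.

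In this paper we first exclude the effect in two broad classes of states. We then compute the correlator at all dopings in a controlled regime of the isotropic model, and show that both the dominance factor and the order can be made arbitrarily large. Finally we treat the ground state of the Ising limit without neglecting loops. No simulation enters. The isotropic ground state studied in Ref. [1] is not covered by our dominance proofs.

*Higher-order correlators.–* On an even $L\times L$ torus without double occupancy, let

$$H=-t\sum_{\langle ij\rangle,\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\text{h.c.})+\sum_{\langle ij\rangle}\Big[J\big(S^z_iS^z_j-\tfrac14n_in_j\big)+J_\perp(S^x_iS^x_j+S^y_iS^y_j)\Big].$$

The t–J model has $J_\perp=J$ and the t–J$_z$ model has $J_\perp=0$. We write $\langle\cdot\rangle_h$ for expectations conditioned on a hole at the origin. Its neighbors are numbered $1,\dots,4$ cyclically, and $\sigma_i=2S_i^z$. In ensembles with spin-flip and lattice symmetry, the correlators of Ref. [1] are

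$$C_\lozenge=\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle_h,\qquad C^{\rm disc}_\lozenge=2c_{\rm d}^2+c_{\rm s}^2,\qquad C^{\rm con}_\lozenge=C_\lozenge-C^{\rm disc}_\lozenge,$$

with $c_{\rm d}=\langle\sigma_1\sigma_2\rangle_h$ and $c_{\rm s}=\langle\sigma_1\sigma_3\rangle_h$. The dominance factor is $R=|C^{\rm con}_\lozenge|/C^{\rm disc}_\lozenge$. A negative bare correlator implies dominance, because then $R=1+|C_\lozenge|/C_\lozenge^{\rm disc}$.

*Static holes and Gaussian states.–* The negative sign is a restrictive property.

**Result 1.** (a) For $t=0$ and $|J_\perp|\le J$, one has $C_\lozenge\ge0$ for every arrangement of holes and every temperature. (b) In every spin-rotation-invariant fermionic Gaussian state, $|C^{\rm con}_\lozenge|\le C^{\rm disc}_\lozenge$, and hence $C_\lozenge\ge0$. This includes Fermi seas and singlet BCS states.

For (a) we use a positivity argument of Marshall–Ginibre type [6]. Rotate one sublattice by $\pi$ about $x$ and work in the $S^x$ basis. The off-diagonal elements of $-H$ are $(J\pm J_\perp)/4\ge0$, and each $\sigma_i$ is a flip operator with nonnegative entries. All four neighbors lie on one sublattice, so ${\rm Tr}(\sigma_1\sigma_2\sigma_3\sigma_4e^{-\beta H})\ge0$.

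For (b), projecting onto an empty site preserves Gaussianity [7] and spin symmetry. With $\chi_i=(c_{i\uparrow},c^\dagger_{i\downarrow})$ we have $\sigma_i=\chi_i^\dagger\chi_i-1$. For $i\ne j$, spin symmetry gives

$$G_{ij}=\big(\langle\chi^\dagger_{i\alpha}\chi_{j\alpha'}\rangle_h\big)=\begin{pmatrix}g&f\\f^*&-g^*\end{pmatrix},$$

which is a unitary matrix times some $\gamma_{ij}\ge0$. By Wick's theorem, $\langle\sigma_i\sigma_j\rangle_h=-2\gamma_{ij}^2$, and $-C^{\rm con}_\lozenge$ is a sum of six traces of four blocks around a ring. Set $x=\gamma_{12}\gamma_{34}$, $y=\gamma_{13}\gamma_{24}$ and $z=\gamma_{14}\gamma_{23}$. Then

$$|C^{\rm con}_\lozenge|\le4(xy+yz+zx)\le4(x^2+y^2+z^2)=C^{\rm disc}_\lozenge .$$

Thus free fermions can have a nonzero connected correlator, but with spin symmetry it never dominates.

*Doping dependence.–* Now take $J_\perp=J$ and define

$$a=\beta t,\qquad j=\frac{JT}{2t^2},\qquad n=1-\delta,\qquad q=\frac n2 .$$

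The fugacity is $q/\delta$. The hole density is then $\delta+O(a^2)$, so $\delta$ may be read as the doping in the formulas below. The value $\delta=0$ describes exactly one hole.

**Result 2.** As $a\to0$,

$$C_\lozenge=\frac{a^8q^4}{8!}P+O(a^{10}),\qquad C^{\rm disc}_\lozenge=\frac{a^8q^4}{8!}Q+O(a^{10}).\tag{1}$$

The remainders are uniform in $L\ge6$, including $L=\infty$, in $\delta\in[0,1]$, and in bounded $j$. Here $P=\sum_{k=0}^4A_kj^k$, with

$$\begin{aligned}
A_0&=18-628\delta+10408\delta^2-22156\delta^3-6970\delta^4,\\
A_1&=-672+4800\delta+57312\delta^2,\\
A_2&=24192-91392\delta+156800\delta^2,\\
A_3&=-123648+107520\delta^2,\qquad A_4=80640(1-\delta)^2,\\
Q&=322560\Big[qj^2-\frac{1+\delta}{3}j-\frac\delta3+\frac q{12}\Big]^2+17920j^2 .
\end{aligned}\tag{2}$$

For each $\delta\in[0,1)$ and sufficiently small $J/t>0$, it follows that

$$C_\lozenge<0\quad\text{and}\quad R>1+\frac1{1-\delta}\qquad\text{at}\quad T_*=\frac{4(1+\delta)}{3(1-\delta)}\,\frac{t^2}{J}.\tag{3}$$

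The proof is in Supplement A. The limiting values of $R$ at $T_*$ are about $2.2$, $5.5$ and $8.1$ for $\delta=0$, $1/2$ and $3/4$.

The negative term $A_3j^3$ describes a single hop. A neighbor moves onto the empty site, exchange correlates the spins while it is there, and the hole returns.

Equation (2) also reveals a second mechanism. At $J=0$, which is the $U=\infty$ Hubbard model, $P=A_0$. This polynomial is positive on $[0,0.3]$, decreases on $[0.3,1]$, and changes sign between $\delta=0.35$ and $0.36$. Above this doping, fifth-order correlations dominate at high temperature with no exchange interaction at all. Dominance alone is therefore not evidence for long strings in an AFM.

*Arbitrarily high orders.–* The single-hop mechanism needs no restriction on $t/J$ when electrons are dilute. It also extends beyond four spins.

**Result 3.** Consider the t–J model on $\mathbb Z^d$, $d\ge2$, with any fixed $t,J>0$. Choose $k$ neighbors of the hole, with $k$ even and $4\le k\le2d$. Let $n\to0$ with $nT>0$ fixed. The $k$-spin cumulant in $\langle\cdot\rangle_h$, a spin–charge correlator of order $k+1$, is

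$$C^{\rm con}_k=-\frac{2}{k+1}\Big(\frac n2\Big)^k(\beta t)^2\Big(\frac{\beta J}{2}\Big)^{k-1}\,[1+O(n)].\tag{4}$$

This is of order $n^{2k+1}$, whereas every disconnected term is $O(n^{2k+2})$.

The dominance factor thus grows at least as $1/n$. This holds at fifth order on the square lattice and at seventh order on the cubic lattice. The proof is at the end of Supplement A.

*Magnetic polarons.–* We turn to zero temperature and one hole in the t–J$_z$ model. Let $b$ be the number of frustrated bonds, meaning bonds with parallel spins. Multiplying $-\sigma_i\sigma_j$ over all occupied bonds gives

$$\sigma_1\sigma_2\sigma_3\sigma_4=(-1)^b .\tag{5}$$

This is an exact form of the $\mathbb Z_2$ Gauss law suggested in Ref. [1]. The usual string picture [8] places the hole on a tree. On the square lattice, however, loops [9] create further configurations with even $b$, and these must be controlled.

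**Result 4.** Let $J_\perp=0$, $3/2\le t/J\le2$ and $L\ge12$. In every one-hole ground state, $b$ is even with probability at most $0.45$. The zero-temperature ensemble therefore obeys

$$C_\lozenge\le-\tfrac1{10},\qquad C^{\rm con}_\lozenge\le-C^{\rm disc}_\lozenge-\tfrac1{10}.\tag{6}$$

No magnetization sector or string ansatz is assumed. Supplement B uses the exact eigenvalue equation on the shortest strings and bounds all other configurations with a positive comparison function.

*Experimental considerations.–* Result 1 gives a test that requires no subtraction of lower orders. The condition $C_\lozenge\ge0$ survives statistical mixing. A negative measured value therefore excludes every mixture of the states in Result 1.

Result 4 predicts a sizable signal for t–J$_z$ simulators near their ground state. About $10^3$ independent hole events resolve it at three standard deviations.

The signals in Results 2 and 3 are small, and they are most useful as exact benchmarks for finite-doping algorithms. For $J>0$ they concern the t–J model itself, which does not approximate the Hubbard model at $T\sim t^2/J$.

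*Summary and Outlook.–* We have proved that fifth-order spin–charge correlations can dominate at every doping of the isotropic t–J model, with no upper limit on the factor. We have also proved dominance in the ground state of the Ising limit. The main open problem is to connect these regimes and reach the isotropic model at $T\lesssim J$. It would also be interesting to follow the sign change of the $U=\infty$ model to low temperature.

## Supplements

### A. Proof of Results 2 and 3

*Convergence.–* Let $\omega$ be the product state in which the origin is empty and every other site is empty, $\uparrow$ or $\downarrow$ with probabilities $\delta,q,q$. For a product $O$ of $\sigma$'s,

$$\langle O\rangle_h=\omega(Oe^{-\beta H})/\omega(e^{-\beta H}).$$

We use the standard high-temperature polymer expansion [10]. Expand $\omega((1+uO)e^{-\beta H})$ and group the bonds into connected sets, treating $uO$ as one extra bond. Weights of disjoint sets factorize. Each ordinary bond contributes at most $e^{|\beta t|+|\beta J|}-1$ to the modulus of a weight.

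For small complex $\beta t$, $\beta J$ and $u$, the weights therefore satisfy

$$\sum_{\gamma'\cap\gamma\ne\emptyset}|w(\gamma')|e^{|\gamma'|}\le|\gamma|,$$

where $|\gamma|$ counts sites. By the Kotecký–Preiss theorem [11], this condition implies that the logarithm has an absolutely convergent cluster expansion, uniformly in the volume. Its $u$-derivative at zero is $\langle O\rangle_h$.

Hence $\langle O\rangle_h$ is analytic and bounded in a polydisc independent of $L$, and it converges as $L\to\infty$. The same holds for complex $\delta$ near $[0,1]$. Cauchy's estimates bound all Taylor remainders uniformly. Since the denominator starts with 1, it suffices to find the leading term of the numerator.

*Worldlines.–* We extend the permutation counting used for a single hole at $J=0$ [12,13]. Put $y=\beta J/2=ja^2$. Then

$$-\beta H=a\sum(\text{hops})+y\sum_{\langle il\rangle}(X_{il}+n_in_l),$$

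where $X_{il}$ exchanges two fermions together with their spins. Give the operators in the expansion ordered times in $[0,1]$. Every contributing history permutes the electrons.

A cycle of $m$ electrons has weight $-2(-q)^m$, which includes its fermionic sign and spin sum. Each initially empty site that is visited, other than the origin, has weight $\delta$. The spin sum vanishes unless the marked sites (those in $O$) are occupied and every cycle contains an even number of them.

Call the part of a cycle between successive marked sites a *leg*. Each leg needs at least two lattice steps. A hop makes one step and costs $a$, while an exchange makes two and costs $ja^2$. The number of hops is even because the lattice is bipartite.

So $C_\lozenge$ starts at order $a^8$, with corrections $O(a^{10})$. At order $a^8$ there are four legs of two steps and nothing else. Each leg passes through the origin (O) or through a corner $(\pm1,\pm1)$ (C).

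Let $d_i$ be the time at which the source site of leg $i$ is vacated, and $r_i$ the time at which its target is filled. Exclusion of double occupancy gives three rules.

1. For consecutive legs, $d_{i+1}<r_i$. Equality is also allowed if both legs use the same intermediate site. It represents an exchange and gives a factor $j$.
2. An O leg has $d_i<r_i$, and the intervals of different O legs do not overlap.
3. A corner used by one leg is either initially empty, with $d_i<r_i$ and weight $\delta$, or initially occupied, with $r_i<d_i$ and weight $-q$.

*One cycle.–* Two of the six cyclic orders go around the hole, and each of their legs can be O or C. In the other four, two legs join opposite neighbors and must be O. This gives the multiplicities below. A time ordering with $l$ exchanges has volume $1/(8-l)!$.

| Pattern | Multiplicity | $8!\times$ weight |
|---|---|---|
| CCCC | 2 | $1088\delta^4-1188\delta^3q+240\delta^2q^2-4\delta q^3$ |
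| OCCC | 8 | $1088\delta^3-891\delta^2q+120\delta q^2-q^3$ |
| OCOC | 8 | $192\delta^2-82\delta q$ |
| OOCC | 8 | $96\delta^2-16\delta q+8j(136\delta^2-90\delta q+5q^2)$ |
| OOOC | 16 | $4\delta+96j\delta+56j^2(13\delta-6q)$ |
| OOOO | 6 | $1344j^3$ |

To derive the entries, we denote by $x_0,\dots,x_4$ the gaps between four ordered times in $[0,1]$. We use $\int\prod x_i^{k_i}=\prod k_i!/(4+\sum k_i)!$.

- **CCCC.** Integrating over the $r_i$ gives ${\rm Tr}M^4$. The kernel is $M(x,x')=(\delta+q)U(x,x')-q(1-x')$, with $U=1-\max(x,x')$. One has ${\rm Tr}U^4=17/630$, and $\langle1-x|U^k|1\rangle=\frac12,\frac5{24},\frac{61}{720},\frac{1385}{8!}$ for $k=0,\dots,3$.
- **OCCC.** A single O leg acts as an empty corner, so the entry is $\frac14\partial_\delta$ of the previous one.
- **OCOC.** The O legs can occur in two orders. Each gives $\frac\delta2\int(x_0+x_1)(x_3+x_4)[\delta(1-x_0^2-x_4^2)-q(x_1+x_2+x_3)^2]=(96\delta^2-41\delta q)/8!$.
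- **OOCC.** Either $d_2<r_2<d_1<r_1$, or $d_1<r_1=d_2<r_2$. With zero, one and two occupied corners, the first case has $96,16,0$ orderings and the second has $136,90,5$. As a check, dropping rule 3 gives the totals $\frac{8!}2\int(x_0+x_1)(x_3+x_4)=112$ and $\frac{7!}2\cdot\frac{11}{120}=231$.
- **OOOC.** With no exchange there are 4 orderings, and with one exchange there are $2\times6$. In both cases the corner must be empty. With two exchanges there are 13 orderings for an empty corner and 6 for an occupied one.
- **OOOO.** One of four electrons hops in, three exchanges follow, and one electron hops out. The weight is $4j^3/5!$.

Let $S_4$ be the sum of these weights with their multiplicities.

*Two cycles.–* Each cycle is now a pair of marked sites. We omit its factor $-2q^2a^4$.

An adjacent pair using only its corner has weight $D=\delta j/3-qj^2$. The two terms are hop–exchange–hop through an empty corner, and two exchanges through an occupied corner.

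If a pair occupies the origin during $[s,s']$, its weight density is

$$\rho_{\rm s}=2j(s'-s)\quad\text{or}\quad\rho_{\rm d}=2j(s'-s)+\delta[1-s^2-(1-s')^2]-q(s'-s)^2,$$

for opposite or adjacent sites respectively. The last two terms of $\rho_{\rm d}$ are the motions around a plaquette. Their integrals are $\int\rho_{\rm s}=j/3$ and $B=\int\rho_{\rm d}=j/3+\delta/3-q/12$. Therefore

$$c_{\rm s}=-\tfrac23q^2a^4j+O(a^6),\qquad c_{\rm d}=-2q^2a^4(D+B)+O(a^6),$$

which gives $Q$.

Two pairs that both use the origin must do so in disjoint intervals. For one order of the intervals, the gap formula gives

$$8!\,I_{\rm ss}=224j^2,\qquad 8!\,I_{\rm dd}=224j^2+j(640\delta-64q)+448\delta^2-96\delta q+4q^2 .$$

Summing the three pairings and adding the single cycles,

$$P=8!\,\big[\,4(2D^2+4DB+4I_{\rm dd}+2I_{\rm ss})-2S_4\,\big].$$

Substituting $q=(1-\delta)/2$ yields Eq. (2).

*Dominance.–* At $T_*$ we have $j=2(1+\delta)/(3n)$ and $a=J/(2jt)$, so $a\to0$ as $J/t\to0$. Also $Q=17920j^2+560(9\delta-1)^2$, and

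$$\frac{-nP-Q}{j^2}=3584+896n+\delta n(42112+120960n)-\frac{3n^2A_1}{2(1+\delta)}-\frac{9n^3A_0}{4(1+\delta)^2}-\frac{1260n^2(9\delta-1)^2}{(1+\delta)^2}.$$

On $[0,1]$ we have $A_1\le31056\,\delta(1+\delta)$, $A_0\le360$ and $(9\delta-1)^2\le(1+15\delta)(1+\delta)^2$. The three subtracted terms thus total at most $2070+65484\,\delta n^2$. The right-hand side is positive, so $-P>Q/n$. Together with Eq. (1), this proves Eq. (3).

*Higher orders.–* In Result 3, $a$, $y$ and $q$ are all proportional to $n$. A monomial $a^{2h}y^lq^m$ in the numerator of a $k$-spin moment has $m\ge k$ and, by step counting, $h+l\ge k$. Its degree is at least $2k+h$.

If $h=0$, the origin stays empty and each marked site needs an occupied neighbor. Any site other than the origin touches at most two marked sites, so $m\ge3k/2$. Hence every even moment with $k\ge2$ is $O(n^{2k+1})$. Odd moments vanish, so every disconnected product is $O(n^{2k+2})$.

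For $k\ge4$, degree $2k+1$ requires $h=1$, $l=k-1$ and $m=k$. All legs then have two steps and pass through initially empty sites. Each such site needs its own entering and leaving hop, so there is only one, and it must be the origin. There are $k!$ such histories, each with time volume $1/(k+1)!$ and weight $-2q^ka^2y^{k-1}$. This proves Eq. (4). ∎

### B. Proof of Result 4

*Configuration graph.–* For one hole on a bipartite lattice, all hopping amplitudes can be given the same sign [12]. Up to a constant,

$$H/t=-A+\kappa b,\qquad\kappa=J/2t\in[\tfrac14,\tfrac13],$$

where $A$ is the adjacency matrix of the 4-regular graph of configurations.

For a neighbor of the hole, let $u$ count the other three neighbors parallel to it. Let $v$ count its own frustrated bonds. Hopping onto this neighbor changes $b$ by $u-v$. The four spins around the new hole position split as 4:0 if $v=3$, as 2:2 if $v=1$, and as 3:1 otherwise. We label the splits 4:0 and 2:2 by N and S.

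If $b\le9$, some row and some column contain neither the hole nor a frustrated bond. They fix a Néel pattern. Let $F$ be the set of spins flipped relative to it, and $m$ the number of flipped neighbors of the hole. Then $F$ has perimeter $b+m$. Two facts follow.

- A flipped neighbor forces one frustrated bond on its ray from the hole and two on the transverse line through it. Hence $b\ge3m$.
- An unflipped neighbor with $v=3$ would force $4+2+2+2=10$ frustrated bonds on two rows and two columns. This is impossible for $b\le9$.

Connected sets of perimeter 4 are single sites, and those of perimeter 6 are dominoes. Perimeter 8 allows trominoes and the $2\times2$ square. This gives the following complete list for $b\le7$. Each type is named by its value of $b$, and type 9 stands for all $b\ge9$.

| Type | Flipped set $F$ | Adjacent configurations |
|---|---|---|
| 0 | empty | 3, 3, 3, 3 |
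| 3 | one neighbor | 0, 5s, 5b, 5b |
| 5s | radial domino containing a neighbor | 3, 7, 7, 7 |
| 5b | transverse domino containing a neighbor | 3, 6L, 7, 7 |
| 4e | one site on the hole's sublattice | at most two 6M, otherwise 7 |
| 4o | one non-neighbor on the other sublattice | 7, 7, 7, 7 |
| 6L | two neighbors and their common corner | 5b, 5b, 7, 7 |
| 6M | two neighbors | 4e, 4e, 7, 7 |
| 6N | domino containing no neighbor | at most two 8S, otherwise 9 |
| 7 | perimeter 8, $m=1$ | see below |

A type-7 configuration has one *parent*, reached by hopping onto the flipped neighbor. There are three cases.

- If $F$ is a tromino ending at that neighbor, or a square, the parent is 5 or 6L. At most one other hop gives 8S.
- If $F$ is a tromino centered on that neighbor, the parent is 6M. At most two other hops give 8S.
- If $F$ consists of two single sites, the parent is 4o, with at most two hops to 8S, or 4e, with none.

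All remaining hops give type 9.

Type 8N has $m=0$ and $v\le2$, so it leads only to type 9.

Type 8S has $m=2$ and perimeter 10. If $F$ is a single site and a domino, the hops give 6N, 7, 9, and either 8S or 9. If $F$ is connected, it fits in a $2\times3$ box. Up to symmetry it then consists of $\{(1,0),(1,1),(0,1)\}$ together with one of the following.

- The site $(2,1)$, giving hops to 7, 7, 9, 9.
- The site $(2,0)$, with or without $(2,1)$, giving 7, 8S, 9, 9.
- The site $(-1,1)$, giving 7, 8S, 8S, 9.

For $b=9$ and $m=1$, one hop gives 6N, 7, 8S or 9, and the other three give 9. For $b=9$ and $m=3$, the bound $b\ge3m$ is saturated. The unflipped neighbor then has $v=0$, so every hop gives 8N or 9.

For $b\ge10$, a hop below $b=9$ requires $v=3$ and gives 8N. At $b=11$ only the minority spin allows this. At $b=10$ it requires a 2:2 split. Such a split consists of two pairs of opposite spins, each pair sharing a corner, so at most two neighbors have $v=3$.

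*Energy bound.–* Write the ground-state energy of $H/t$ as $-\epsilon$. We claim that

$$\epsilon\ge\epsilon_0=2.935-2.7\kappa .$$

Take a trial state with amplitudes $1,\,0.55,\,0.2,\,0.23,\,0.14$ on types 0, 3, 5s, 5b, 6L. Per type-0 configuration there are $1,4,4,8,4$ of these.

Give amplitude $0.06$ to the type-7 configurations adjacent to them. There are 12, 16 and 8 with parents 5s, 5b and 6L. Each of their 108 remaining edges adds $0.013$ to the amplitude at its other end, where $b\le9$.

An endpoint reached $r$ times contributes at most $r^2[(9\kappa+\epsilon_0)0.013^2-2(0.06)(0.013)]$ to the form $-A+\kappa b+\epsilon_0$. The bracket is negative, so we may replace $r^2$ by $r$. Per type-0 configuration, the form is then at most

$$-8.85168+8.087868\,\kappa+3.019452\,\epsilon_0 .$$

This is linear in $\kappa$ and negative at both endpoints, which proves the claim.

*Long strings and loops.–* Types 0, 3 and 5 form disjoint trees with $1+4+12$ vertices. Let $\mathcal T$ contain all other configurations. Let $\Pi$ be the indicator of even $b$, and set

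$$p=0.45,\qquad W=\kappa b+\epsilon_0+\lambda(p-\Pi).$$

We take $\lambda=1$ at $\kappa=\frac14$ and $\lambda=1.8$ at $\kappa=\frac13$. For even and odd $b$ respectively, $W$ equals $b/4+1.71$ and $b/4+2.71$ in the first case. It equals $b/3+1.045$ and $b/3+2.845$ in the second.

Define $f=1$ on type 5, and use the values below on $\mathcal T$. The second column follows from the classification above and the ordering of the listed values.

| Type | Bound on $\sum_{y\sim x}f(y)$ | $f$ at $\kappa=\frac14$ | $f$ at $\kappa=\frac13$ |
|---|---|---|---|
| 4e | $2f_{6M}+2f_7$ | 0.90 | 0.90 |
| 4o | $4f_7$ | 0.60 | 0.47 |
| 6L | $2+2f_7$ | 0.88 | 0.84 |
| 6M | $2f_{4e}+2f_7$ | 0.815 | 0.78 |
| 6N | $2f_{8S}+2f_9$ | 0.35 | 0.215 |
| 7 | $\max(1+f_{8S}+2f_9,\ f_{6M}+2f_{8S}+f_9)$ | 0.40 | 0.275 |
| 8S | $f_7+2f_{8S}+f_9$ | 0.355 | 0.22 |
| 8N | $4f_9$ | 0.222 | 0.11 |
| $b=9$ | $f_7+3f_9$ | 0.205 | 0.10 |
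| $b\ge10$ | $2f_{8N}+2f_9$ | 0.205 | 0.10 |

Substitution shows that in every row the bound is at most $Wf$.

Following Barta's method [14], apply $2\psi_x\psi_y\le(f_y/f_x)\psi_x^2+(f_x/f_y)\psi_y^2$ to each edge touching $\mathcal T$. For every real vector $\psi$, with restrictions $\psi_{\mathcal T}$ and $\psi_5$, this gives

$$\langle\psi_{\mathcal T}|W-A|\psi_{\mathcal T}\rangle-2\langle\psi_{\mathcal T}|A|\psi_5\rangle+\sum_{x\in5}g_x\psi_x^2\ge0.\tag{B1}$$

Here $g_{5s}=3f_7$ and $g_{5b}=2f_7+f_{6L}$. At the two endpoints, $(g_{5s},g_{5b})$ equals $(1.2,1.68)$ and $(0.825,1.39)$.

Inequality (B1) is linear in $\kappa,\epsilon_0,\lambda,g$. It therefore holds for $\kappa=\frac14+\frac\theta{12}$, $0\le\theta\le1$, with $\lambda$ and $g$ interpolated linearly.

*Short strings.–* Let $\psi$ be a ground state. We may take it real by treating real and imaginary parts separately. The eigenvalue equation on $\mathcal T$ and on type 5 gives

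$$\langle\psi_{\mathcal T}|\kappa b+\epsilon-A|\psi_{\mathcal T}\rangle=\langle\psi_{\mathcal T}|A|\psi_5\rangle=\sum_{x\in5}\psi_x\big[(5\kappa+\epsilon)\psi_x-\psi_{x'}\big],$$

where $x'$ is the type-3 neighbor of $x$. Insert this in (B1), use $\epsilon\ge\epsilon_0$, and add the contribution of the trees:

$$\lambda\langle\Pi-p\rangle\le\sum_{\rm trees}\Big[\lambda(1-p)\psi_0^2-\lambda p\sum_{y\in3}\psi_y^2+\sum_{x\in5}(\psi_x\psi_{x'}-\alpha_x\psi_x^2)\Big].\tag{B2}$$

Here $\psi_0$ is the amplitude at the root, and $\alpha_x=\lambda p+5\kappa+\epsilon_0-g_x>0$.

Let $\bar\alpha=3/(\alpha_{5s}^{-1}+2\alpha_{5b}^{-1})$ and $\rho=(3\kappa+\epsilon-4/\epsilon)/3$. Both $\bar\alpha$ and $\rho|_{\epsilon=\epsilon_0}$ are concave in $\theta$, and $\rho$ increases with $\epsilon$. Their endpoint values give

$$\bar\alpha\ge2.42+0.86\theta,\qquad\rho\ge0.4133-0.0573\theta,\qquad\bar\alpha\rho\ge1+0.167\theta.\tag{B3}$$

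Within one tree, the eigenvalue equation says that $\sum_{y\in3}\psi_y=\epsilon\psi_0$. It also says that the three children of $y$ have total amplitude $s_y=(3\kappa+\epsilon)\psi_y-\psi_0$. By Cauchy–Schwarz, $y$ and its children contribute at most

$$-\lambda p\psi_y^2+s_y\psi_y-\bar\alpha s_y^2/3$$

to (B2). This is concave in $\psi_y$, since $\bar\alpha(3\kappa+\epsilon)/3>\bar\alpha\rho\ge1$. The sum over $y$ is thus largest when every $\psi_y=\epsilon\psi_0/4$. Each bracket in (B2) is therefore at most

$$\frac{\lambda\epsilon^2\psi_0^2}{4}\left[\frac{4(1-p)}{\epsilon^2}-p-\frac{3\rho}{\lambda}(\bar\alpha\rho-1)\right].$$

By convexity in $\theta$ and the endpoint values, $2.2/\epsilon_0^2-0.45\le0.082\,\theta$. By (B3) and $\lambda\le1.8$, we have $3\rho(\bar\alpha\rho-1)/\lambda\ge0.099\,\theta$. Every bracket is nonpositive, so $\langle\Pi\rangle\le0.45$.

The zero-temperature ensemble is translation invariant, so Eq. (5) gives $C_\lozenge=2\langle\Pi\rangle-1\le-0.1$. ∎
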